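\documentclass[aps,onecolumn,a4paper,nofootinbib]{revtex4}
\usepackage{amsmath,amsfonts,amssymb,bbm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\un}{\mathbbm{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\BC}{B_{\mathcal C}}
\newcommand{\BQ}{B_{\mathcal Q}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Optimal bipartite Bell violations with dichotomic measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to universal constants, the largest bipartite Bell violation when one party performs only dichotomic measurements. It has order $\sqrt n$ if the other party has $n$ outputs, and order $\sqrt{n/\log n}$ in local dimension $n$. Both quantities were known to lie between $\sqrt n/\log^2n$ and $\sqrt n$, with a lower bound that used exponentially many inputs. We also determine the dependence on the number of inputs. With polynomially many inputs the optimal orders drop to $\sqrt{n/\log n}$ and $\sqrt n/\log n$, and $(n\log n)^2$ inputs already attain them. For the unrestricted optima, $\exp(\Theta(\log^2n))$ inputs are necessary and sufficient.
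\end{abstract}

\maketitle

Einstein, Podolsky and Rosen \cite{EPR} argued that quantum mechanics gives an incomplete description of reality. Bell \cite{Bell} turned the question into a quantitative one: correlations that come from a local hidden variable model obey certain linear inequalities, and measurements on entangled states can violate them. The size of a violation is now a standard measure of nonlocality. It is related to noise resistance, dimension witnesses and communication complexity (see the review \cite{BCPSW}).

If both parties have two outcomes per measurement, the violation is bounded by a constant, as Tsirelson deduced from Grothendieck's inequality \cite{Tsirelson}. If both have $n$ outcomes, it can grow with $n$. Methods from operator space theory gave violations of order $\sqrt n/\log n$ in dimension $n$ \cite{JPPVW,JP} (see also \cite{Regev}). Using methods from computer science, Buhrman, Regev, Scarpa and de Wolf \cite{BRSW} obtained $\sqrt n/\log n$ from the Hidden Matching game and $n/\log^2n$ from the Khot--Vishnoi game. Junge, Oikhberg and Palazuelos \cite{JOP} reduced the number of inputs in the second example to about $n^8$. Palazuelos \cite{P2014} showed that some logarithmic loss is unavoidable for the maximally entangled state.

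Palazuelos and Yin \cite{PY} introduced the intermediate scenario that we study here. Alice has inputs $x$ and any finite number of outputs $a$, while Bob has inputs $y$ and outputs $b=\pm1$. The experiment is described by
\[
E(a|x,y)=P(a,1|x,y)-P(a,-1|x,y).
\]
The set $\mathcal L$ of classical correlations is the convex hull of the products $P(a|x)\beta_y$, where each $P(\cdot|x)$ is a probability distribution and $|\beta_y|\le1$. The set $\mathcal Q$ of quantum correlations consists of the arrays $\tr(\varrho\,E_x^a\otimes B_y)$, where $\varrho$ is a state, each $(E_x^a)_a$ is a POVM and $-\un\le B_y\le\un$. An \emph{asymmetric Bell inequality} is a real array $M=(M_{x,y}^a)$, acting by $\langle M,E\rangle=\sum_{x,y,a}M_{x,y}^aE(a|x,y)$. Its classical bound, quantum bound and violation are
\[
\BC(M)=\sup_{E\in\mathcal L}|\langle M,E\rangle|,\qquad
\BQ(M)=\sup_{E\in\mathcal Q}|\langle M,E\rangle|,\qquad
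LV(M)=\frac{\BQ(M)}{\BC(M)}.
\]
The main result of \cite{PY} is an inequality with $2^n$ inputs and $n$ outputs whose violation is $\Omega(\sqrt n/\log^2n)$ in dimension $n$. The same paper proves the upper bound $O(\sqrt n)$, both for $n$ outputs and for dimension $n$. To our knowledge these have remained the best bounds in this scenario. The exponential number of inputs was singled out there as the main drawback.

In this paper we close both gaps and determine how many inputs are needed. Let $V_{\rm out}(n,N)$ be the largest violation with at most $N$ inputs per party and at most $n$ outputs, in any dimension. Let $V_{\rm dim}(n,N)$ be the largest violation with at most $N$ inputs per party and local dimension at most $n$, for any number of outputs. We allow $N=\infty$ and put
\[
\kappa=\min\Big\{\frac{\log N}{\log n},\ \log n\Big\}.
\]
We will prove that, for all $n\ge3$ and $N\ge(n\log n)^2$,
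\begin{equation}\label{main}
V_{\rm out}(n,N)=\Theta\Big(\sqrt{\frac{\kappa n}{\log n}}\Big),\qquad
V_{\rm dim}(n,N)=\Theta\Big(\frac{\sqrt{\kappa n}}{\log n}\Big).
\end{equation}
In particular $V_{\rm out}(n,\infty)=\Theta(\sqrt n)$, so the whole factor $\log^2n$ can be removed. Also $V_{\rm dim}(n,\infty)=\Theta(\sqrt{n/\log n})$, so neither of the earlier bounds in the dimension was sharp.

Our inequalities are random. Random measurements were used in \cite{JPPVW,JP,Regev}. Bounding classical strategies by hypercontractivity follows \cite{BRSW}, and the simplest of our examples is a Gaussian relative of Hidden Matching. The idea of cutting a functional to low rank and then sampling its inputs is taken from \cite{JOP}. The usual hypercontractive argument works in $L_2$ and loses a factor $\sqrt{\log n}$. We avoid this loss by means of $L_1$ estimates. For the outputs these come from the invariance principle of \cite{MOO}, and for the dimension from a new inequality for Gaussian polynomials (Lemma \ref{lem:heat}).

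The results can also be read in terms of games. As in \cite{BRSW}, choose the questions uniformly and accept with probability $(1+\delta bM_{x,y}^a)/2$, for a small $\delta>0$. This game has binary answers for Bob, and its ratio of quantum to classical bias is $LV(M)$.

Logarithms are natural, and $c,C$ denote positive universal constants that may change from line to line. For vectors, matrices and tensors, $|\cdot|$ and $\langle\cdot,\cdot\rangle$ are the Euclidean norm and inner product. The operator norm is $\|\cdot\|$, and $\|\cdot\|_p$ is the $L_p$ norm for the standard Gaussian measure. Appendix A collects the Gaussian estimates that we use.

\section{Asymmetric Bell inequalities with optimal violation}

We first associate a random Bell inequality with a polynomial kernel. We then bound its quantum and classical values for three particular kernels. Throughout this section $q=\log n$.

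\subsection{Bell inequalities from Gaussian kernels}

Fix integers $K\le n$ and $r\ge1$, and put $D=Kr$. Let $\omega=(u_s,v_s)_{s=1}^r$ consist of $2r$ independent standard Gaussian vectors in $\R^D$, and let $W$ be an independent $D\times D$ standard Gaussian matrix. The entries of
\[
X(\omega)=r^{-1/2}\sum_{s=1}^ru_sv_s^T
\]
are orthonormal in $L_2$. A polynomial $F(\omega,W)$ defines an operator $Tf(\omega)=\Ex_W[F(\omega,W)f(W)]$. We call $F$ a \emph{kernel of degree $m$ and gain $\epsilon$} if it has degree at most $m$ in $W$ and
\begin{equation}\label{kernel}
\|Tf\|_2\le\|f\|_2\quad\text{for all }f,\qquad TW_{ij}=\epsilon X_{ij}\quad\text{for all }i,j.
\end{equation}
Let $\chi=(\chi_1,\dots,\chi_J)$ be an orthonormal basis of the polynomials of degree at most $m$ in $W$, so that $J\le(D^2+1)^m$. With $\varphi=(T\chi_1,\dots,T\chi_J)$ we have
\[
F(\omega,W)=\langle\varphi(\omega),\chi(W)\rangle,\qquad \|F\|_2^2=\Ex|\varphi|^2\le J.
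\]

Take independent copies $\omega_{x,a}$ of $\omega$ and $W_y$ of $W$, for $x,y\le N$ and $a\le K$. Our inequality has $K+1$ outputs for Alice, and its coefficients are
\begin{equation}\label{defM}
M_{x,y}^a=N^{-2}F(\omega_{x,a},W_y)\quad(a\le K),\qquad M_{x,y}^{K+1}=0.
\end{equation}

Let $H_k$ denote the $k$th Hermite tensor (see Appendix A), and let $m$ be an integer with $1\le m\le q/9$. The three kernels are
\begin{align*}
F_1&=\epsilon\,\langle X(\omega),W\rangle, & r&\le q, & \epsilon&=\frac{\sqrt{r/2}}{q},\\
F_2&=\sum_{k=0}^m\frac{\epsilon^k}{k!}\big\langle H_k(u)\otimes H_k(v),H_k(W)\big\rangle, & r&=1, & \epsilon&=\frac{\sqrt m}{128\,q},\\
F_3&=\sum_{\substack{S\subseteq\{1,\dots,r\}\\ |S|\le m}}\Big(\frac{\epsilon}{\sqrt r}\Big)^{|S|}\Big\langle\bigotimes_{s\in S}u_sv_s^T,\,H_{|S|}(W)\Big\rangle, & r&=n^3, & \epsilon&=\frac14\sqrt{\frac mq}.
\end{align*}
In $F_2$ we write $\omega=(u,v)$, and the entry $((i_1,j_1),\dots,(i_k,j_k))$ of $H_k(W)$ is paired with $H_k(u)_{i_1\dots i_k}H_k(v)_{j_1\dots j_k}$.

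The kernel $F_1$ has degree one and clearly satisfies \eqref{kernel}. For $F_2$ and $F_3$, the second condition in \eqref{kernel} is read off from the linear term. For the first, let $\Pi_kf$ be the Hermite component of degree $k\le m$ of $f$. The functions $T\Pi_kf$ are mutually orthogonal, and \eqref{hermite} gives
\[
\|T\Pi_kf\|_2^2\le\epsilon^{2k}k!\,\|\Pi_kf\|_2^2\quad\text{for }F_2,\qquad
\|T\Pi_kf\|_2^2=\epsilon^{2k}\binom rk\frac{k!}{r^k}\,\|\Pi_kf\|_2^2\quad\text{for }F_3.
\]
Both factors are at most one.

\begin{theorem}\label{thm}
Let $n\ge3$ and $N\ge(n\log n)^2$. There are asymmetric Bell inequalities $M$ and $M'$, with at most $N$ inputs per party and at most $n$ outputs, such that
\[
LV(M)\ge c\sqrt{\frac{\kappa n}{\log n}},\qquad LV(M')\ge c\,\frac{\sqrt{\kappa n}}{\log n}.
\]
Both violations are obtained with maximally entangled states, the second in local dimension at most $n$.
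\end{theorem}

Since a violation equal to one is always available, we may assume that $n$ is large. We may also assume that $N$ is finite, because $\kappa$ is constant for $N\ge e^{q^2}$. The proof rests on two estimates for the inequality \eqref{defM}, where $\lfloor n/2\rfloor\le K\le n$:
\begin{equation}\label{key}
\Ex\langle M,E\rangle\ge\frac{\epsilon\sqrt K}{96}\qquad\text{and}\qquad \Ex\,\BC(M)\le C.
\end{equation}
Here $E$ is a correlation, depending on the sample, that comes from the maximally entangled state of local dimension $2D$. The second estimate requires $N\ge D^2$ for $F_1$, and $N\ge KJ$ for $F_2$ and $F_3$.

Assume \eqref{key}. Then $\langle M,E\rangle-c\epsilon\sqrt K\,\BC(M)$ has positive mean for a small $c$, so it is positive for some sample. For this sample $\BC(M)>0$ by \eqref{dual} below, and the violation is at least $c\epsilon\sqrt K$. It remains to choose the parameters.

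Suppose that $\kappa<9$. We use $F_1$, with $(K,r)=(n-1,\lfloor q\rfloor)$ for the first inequality and $(K,r)=(\lfloor n/2\rfloor,1)$ for the second. In both cases $D^2\le N$. The violations are at least $c\sqrt{n/q}$ and $c\sqrt n/q$.

Suppose that $\kappa\ge9$, and put $m=\lfloor\kappa/9\rfloor$. We use $F_3$ with $K=n-1$ for the first inequality and $F_2$ with $K=\lfloor n/2\rfloor$ for the second. In both cases $D<n^4$, so $KJ\le n^{8m+1}\le N$. The violations are at least $c\sqrt{mn/q}$ and $c\sqrt{mn}/q$.

For the second inequality we always have $2D\le n$. The theorem therefore follows from \eqref{key}, which we prove in the rest of this section.

\subsection{The quantum bound}

Let $Z_{x,a}$ be the $2D\times r$ matrix whose columns are the vectors $(u_s,v_s)\in\R^{2D}$ of $\omega_{x,a}$. Let $Z_x=(Z_{x,1},\dots,Z_{x,K})$, a $2D\times D$ Gaussian matrix. Call $x$ good if $\|Z_x\|\le4\sqrt D$, and call $y$ good if $\|W_y\|\le3\sqrt D$. By \eqref{matrix}, each input fails to be good with probability at most $e^{-D/2}$. For good inputs define
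\[
E_x^a=\frac{Z_{x,a}Z_{x,a}^T}{16D}\quad(a\le K),\qquad
B_y=\frac1{3\sqrt D}\begin{pmatrix}0&W_y\\W_y^T&0\end{pmatrix}.
\]
For the other inputs let these operators be zero. Put $E_x^{K+1}=\un-\sum_{a\le K}E_x^a$. Then $(E_x^a)_a$ is a POVM and $\|B_y\|\le1$. The matrices are real and symmetric, so for good $x,y$ and $a\le K$ the maximally entangled state gives
\[
E(a|x,y)=\frac{\tr(E_x^aB_y)}{2D}=\frac{\sqrt r}{48D^{5/2}}\langle X(\omega_{x,a}),W_y\rangle.
\]

By \eqref{kernel}, $\Ex[F(\omega,W)\langle X(\omega),W\rangle]=\epsilon D^2$. The cubic polynomial $\langle X,W\rangle$ has $L_2$ norm $D$. By H\"older's inequality and \eqref{hyper}, the event that $x$ or $y$ is not good contributes at most
\[
\sqrt J\cdot3^{3/2}D\cdot(2e^{-D/2})^{1/4}
\]
to this expectation. This is less than $\epsilon D^2/2$ for large $n$, because $D\ge\lfloor n/2\rfloor$, $\log J=O(\log^2D)$ and $\epsilon\ge1/(128q)$. Hence
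\[
\Ex\langle M,E\rangle\ge K\,\frac{\sqrt r}{48D^{5/2}}\,\frac{\epsilon D^2}2=\frac{\epsilon\sqrt K}{96}.
\]

\subsection{The classical bound}

Optimizing over Alice's answers gives
\begin{equation}\label{BC}
\BC(M)\le\max_{|\beta_y|\le1}\ \frac1N\sum_x\max_{a\le K}\Big|\frac1N\sum_y\beta_yF(\omega_{x,a},W_y)\Big|.
\end{equation}

We begin with $F_1$. Let $\theta$ be a $D\times D$ matrix with $|\theta|\le1$ and singular values $\sigma_i$. For $t=\sqrt{r/2}$,
\[
\Ex e^{\pm t\langle\theta,X\rangle}=\prod_i(1-\sigma_i^2/2)^{-r/2}\le e^{r/2}.
\]
Put $Y_x(\theta)=\epsilon\max_a|\langle\theta,X(\omega_{x,a})\rangle|$. Since $\epsilon=t/q$, Jensen's inequality gives $\Ex e^{Y_x(\theta)}\le(2ne^{r/2})^{1/q}\le9$. The unit sphere has a $\frac12$-net with at most $5^{D^2}$ points, and $\sum_xY_x$ is a seminorm in $\theta$. Using Jensen's inequality again,
\[
\Ex\sup_{|\theta|\le1}\frac1N\sum_xY_x(\theta)\le\frac2N\log\big(5^{D^2}9^N\big)\le C.
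\]
Applying \eqref{matrix} to the $D^2\times N$ matrix with columns $W_y$, we also get $\Ex\max_\beta|N^{-1}\sum_y\beta_yW_y|\le1+D/\sqrt N\le2$. The right side of \eqref{BC} is at most the product of these two independent suprema. This proves \eqref{key} for $F_1$.

For $F_2$ and $F_3$ we claim that
\begin{equation}\label{claim}
\Ex\max_{a\le K}|Tf(\omega_a)|\le C\qquad\text{whenever }|f|\le1,
\end{equation}
where the $\omega_a$ are independent copies of $\omega$. Let us first see that this suffices. Consider the following seminorms on $\R^J$:
\begin{align*}
\mathsf A(\theta)&=\Ex\max_a|\langle\theta,\varphi(\omega_a)\rangle|, &
\mathsf A_N(\theta)&=\frac1N\sum_x\max_a|\langle\theta,\varphi(\omega_{x,a})\rangle|,\\
\mathsf B(\theta)&=\Ex|\langle\theta,\chi(W)\rangle|, &
\mathsf B_N(\theta)&=\frac1N\sum_y|\langle\theta,\chi(W_y)\rangle|.
\end{align*}
Let $\delta_A$ and $\delta_B$ be the suprema of $\mathsf A_N-\mathsf A$ and $\mathsf B_N-\mathsf B$ on the unit ball. They are nonnegative and independent. By \eqref{empirical}, $\Ex\delta_A\le\sqrt{2\pi KJ/N}$ and $\Ex\delta_B\le\sqrt{2\pi J/N}$.

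Now $\mathsf B$ is the support function of the compact convex set $\{\Ex[f\chi]:|f|\le1\}$, which lies in the unit ball. Likewise $\mathsf B_N$ is the support function of the set of vectors $\theta=N^{-1}\sum_y\beta_y\chi(W_y)$ with $|\beta_y|\le1$. Each such $\theta$ can therefore be written as $\theta_0+\theta_1$, where $\theta_0=\Ex[f\chi]$ with $|f|\le1$, and $|\theta_1|\le\delta_B$. Since $\langle\theta_0,\varphi\rangle=Tf$, the claim gives $\mathsf A(\theta_0)\le C$. By \eqref{kernel}, $\mathsf A(\theta_1)\le\sqrt K\delta_B$. Thus \eqref{BC} yields
\[
\BC(M)\le\max_\beta\mathsf A_N(\theta)\le C+\sqrt K\,\delta_B+\delta_A(1+\delta_B).
\]
The mean of the right side is bounded by a constant when $N\ge KJ$. Only \eqref{claim} remains to be proved.

Call a function $g$ of Gaussian variables \emph{admissible} if $\|g\|_1\le1$ and $\|g\|_\infty\le n$. For every integrable $h$ there is an admissible $g$ with $\Ex\max_a|h(\omega_a)|=\Ex[gh]$. Indeed, one takes $\sgn h$ times the density of the first maximizing $\omega_a$. Both kernels will use the next lemma, which is proved in Appendix A.

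\begin{lemma}\label{lem:smooth}
Let $1\le m\le q$ and $\rho^2=m/(16q)$. For an admissible $g$ and an integer $l\ge m$, put $g^{[l]}=\sum_{j\le l}\rho^j\Pi_jg$. Then
\[
\Ex|\nabla^kg^{[l]}|\le2(2m)^{k/2}\qquad\text{for }0\le k\le2m.
\]
\end{lemma}

\subsection{The kernel for the Hilbert space dimension}

For a polynomial $p$ in $z=(u,v)\in\R^{2D}$ and $\eta>0$, define
\[
\Lambda_\eta p(W)=\sum_{k\ge0}\frac{\eta^k}{k!}\big\langle\Ex\,\nabla_u^k\nabla_v^kp,\ H_k(W)\big\rangle.
\]

\begin{lemma}\label{lem:heat}
If $R>0$ and $2\eta R\le1$, then
\[
\|\Lambda_\eta p\|_1\le1+\sum_{k\ge0}R^{-k}\,\Ex|\nabla^kp|.
\]
\end{lemma}

We interpolate by heat flow, as in Janson's proof of complex hypercontractivity \cite{Janson2}. The quantity that we follow is the norm of the list of all derivatives. Let $\mathcal D_{ij}=\partial_{u_i}\partial_{v_j}$, and for $0\le t\le1$ put
\[
p_t(z,W)=\exp\Big(\eta\sum_{i,j}W_{ij}\mathcal D_{ij}-\frac{t\eta^2}2\sum_{i,j}\mathcal D_{ij}^2+\frac t2\Delta_z\Big)p(z).
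\]
The operators commute and the series terminates. We have $p_0(z,0)=p(z)$. Since $(e^{\Delta_z/2}\tilde p)(0)=\Ex\tilde p$ for every polynomial $\tilde p$, the generating function \eqref{generating} gives $p_1(0,W)=\Lambda_\eta p(W)$. Moreover,
\begin{equation}\label{pde}
\partial_{W_{ij}}p_t=\eta\,\mathcal D_{ij}p_t,\qquad \partial_tp_t=\tfrac12(\Delta_z-\Delta_W)p_t.
\end{equation}

Consider the vector
\[
\xi_t(z,W)=\big(1;\ p_t,\ R^{-1}\nabla_zp_t,\ R^{-2}\nabla_z^2p_t,\dots\big)\ \in\ \R\oplus\bigoplus_{k=0}^{\deg p}(\R^{2D})^{\otimes k}.
\]
For $1\le l\le2D$, define a shift on this space by fixing the first index of each tensor:
\[
S_l(\alpha;A_0,A_1,A_2,\dots)=(0;A_1(l),A_2(l,\cdot),\dots,0).
\]
Then $\sum_l|S_l\zeta|^2\le|\zeta|^2$ for every vector $\zeta$, and
\[
\partial_{z_l}\xi_t=R\,S_l\xi_t,\qquad \partial_{W_{ij}}\xi_t=\eta R^2S_iS_{D+j}\xi_t.
\]

Let $I(t)=\Ex|\xi_t(\sqrt{1-t}\,z,\sqrt t\,W)|$. Since $|\xi_t|\ge1$, the function $|\xi_t|$ is smooth and its derivatives grow at most polynomially. So $I$ is continuous on $[0,1]$, and Gaussian integration by parts gives $I'(t)=\Ex(\partial_t-\frac12\Delta_z+\frac12\Delta_W)|\xi_t|$ for $0<t<1$. Here and below functions are evaluated at $(\sqrt{1-t}\,z,\sqrt t\,W)$. Write $\xi=\xi_t$, and let $P$ be the orthogonal projection onto $\xi^\perp$. For every coordinate derivative,
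\[
\partial^2|\xi|=\frac{\langle\xi,\partial^2\xi\rangle+|P\partial\xi|^2}{|\xi|}.
\]
The terms without $P$ cancel against $\partial_t|\xi|$ by \eqref{pde}. We are left with
\begin{equation}\label{derivative}
I'(t)=\Ex\,\frac{R^2}{2|\xi|}\Big(\eta^2R^2\sum_{i,j\le D}|PS_iS_{D+j}\xi|^2-\sum_{l\le2D}|PS_l\xi|^2\Big).
\end{equation}

Decompose $S_l\xi=\lambda_l\xi+\zeta_l$, where $\zeta_l=PS_l\xi$. Then $\sum_l\lambda_l^2\le1$, and
\[
PS_lS_{l'}\xi=\lambda_{l'}\zeta_l+PS_l\zeta_{l'}.
\]
For each of the two terms on the right, the squared norms sum over $l,l'$ to at most $\sum_l|\zeta_l|^2$. Hence $\sum_{l,l'}|PS_lS_{l'}\xi|^2\le4\sum_l|PS_l\xi|^2$. As $4\eta^2R^2\le1$, \eqref{derivative} gives $I'(t)\le0$. Therefore $\|\Lambda_\eta p\|_1\le I(1)\le I(0)$, which proves the lemma.

We now prove \eqref{claim} for $F_2$. Take $R=4\sqrt m$ and $\eta=1/(2R)$, so that $\epsilon=\eta\rho^2$ with $\rho$ as in Lemma \ref{lem:smooth}. Let $g$ be admissible and put $p=g^{[2m]}$. By \eqref{hermite}, $\Ex\nabla_u^k\nabla_v^kp$ equals $\rho^{2k}\Ex[g\,H_k(u)\otimes H_k(v)]$ for $k\le m$, and it vanishes for $k>m$. So $\Ex_\omega[g(\omega)F_2(\omega,W)]=\Lambda_\eta p(W)$. For $|f|\le1$, Lemmas \ref{lem:smooth} and \ref{lem:heat} give
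\[
|\Ex[g\,Tf]|\le\|\Lambda_\eta p\|_1\le1+2\sum_{k\ge0}2^{-k}=5,
\]
as required.

\subsection{The kernel for the number of outputs}

Finally we prove \eqref{claim} for $F_3$, where $\epsilon=\rho$. Let $|f|\le1$ and $h=\sum_{k\le m}\rho^k\Pi_kf$. We first bound the tail of $h$, and then compare $h$ with $Tf$.

Lemma \ref{lem:smooth} with $k=0$ gives $|\Ex[gh]|=|\Ex[g^{[m]}f]|\le2$ for every admissible function $g$ of $W$. Let $G=\{|h|>2\}$. If $\Pb(G)\ge1/n$, the choice $g=\sgn(h)1_G/\Pb(G)$ would contradict this bound. Hence $g=n\sgn(h)1_G$ is admissible, and so
\begin{equation}\label{tail}
\Ex(|h|-2)_+\le2/n.
\end{equation}

For matrices $Y_1,\dots,Y_r$, put
\[
Q(Y_1,\dots,Y_r)=\sum_{|S|\le m}\Big(\frac\rho{\sqrt r}\Big)^{|S|}\Big\langle\bigotimes_{s\in S}Y_s,\ \Ex[fH_{|S|}]\Big\rangle,
\]
so that $Tf=Q(u_1v_1^T,\dots,u_rv_r^T)$. Write $W=r^{-1/2}\sum_sW^{(s)}$ with independent standard Gaussian matrices $W^{(s)}$. For $|S|=k\le m$, integration by parts gives
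\[
\Ex\Big[h(W)\bigotimes_{s\in S}W^{(s)}\Big]=r^{-k/2}\,\Ex\nabla^kh=(\rho/\sqrt r)^k\,\Ex[fH_k].
\]
Thus $Q(W^{(1)},\dots,W^{(r)})$ is the orthogonal projection of $h(W)$ onto the polynomials that are affine in each $W^{(s)}$. Consequently
\begin{equation}\label{multilinear}
\big\|h(W)-Q(W^{(1)},\dots,W^{(r)})\big\|_2^2=\sum_{k\le m}\rho^{2k}\Big(1-\binom rk\frac{k!}{r^k}\Big)\|\Pi_kf\|_2^2\le\frac{m^2}r.
\end{equation}

Next we use the replacement argument of \cite{MOO}. By mollifying $(|t|-5/2)_+$, fix a smooth function $\Psi$ with
\[
(|t|-3)_+\le\Psi(t)\le(|t|-2)_+,\qquad|\Psi'|\le1,\qquad|\Psi'''|\le C.
\]
Replace $W^{(s)}$ by $u_sv_s^T$, one index at a time. At step $s$ write $Q=Q_0+\langle Q_1,Y_s\rangle$, where $Q_0$ and $Q_1$ do not involve $Y_s$. Both choices of $Y_s$ are centered and have identity covariance. So the Taylor expansions of $\Psi(Q)$ at $Q_0$ agree in expectation up to order two.

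For either choice, the terms of $Q$ are orthogonal, their norms depend only on $|S|$, and $\|Q\|_2\le1$. A fraction $k/r$ of the sets of size $k$ contain $s$, so $\|\langle Q_1,Y_s\rangle\|_2^2\le m/r$. This is a polynomial of degree at most $2m$ in Gaussian variables, and by \eqref{hyper} its $L_3$ norm is at most $2^m\sqrt{m/r}$. Each step therefore changes $\Ex\Psi(Q)$ by at most $C8^m(m/r)^{3/2}$. Together with \eqref{tail} and \eqref{multilinear}, this gives
\[
\Ex(|Tf|-3)_+\le\frac2n+\frac m{\sqrt r}+\frac{C8^mm^{3/2}}{\sqrt r}\le\frac Cn,
\]
where we used $r=n^3$ and $8^m\le8^{q/9}\le n^{1/4}$. Hence $\Ex\max_a|Tf(\omega_a)|\le3+K\,\Ex(|Tf|-3)_+\le C$. This establishes \eqref{claim}, and Theorem \ref{thm} is proved.

\section{Smaller violation for any asymmetric Bell inequality with few inputs}

The largest violations in Theorem \ref{thm} use kernels of degree about $\log n$, and hence superpolynomially many inputs. We now explain why this cannot be avoided.

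Let $\|\cdot\|_\pi$ be the norm whose unit ball is the convex hull of the arrays $\alpha_{x,a}\beta_y$, where $\sum_a|\alpha_{x,a}|\le1$ and $|\beta_y|\le1$ for all $x,y$. For every $M$ and every quantum correlation $E$,
\begin{equation}\label{dual}
|\langle M,E\rangle|\le(1+2\|E\|_\pi)\,\BC(M).
\end{equation}
Indeed, let $\tilde M_{x,y}^a=M_{x,y}^a-M_{x,y}^1$. The sum $\sum_aE(a|x,y)$ lies in $[-1,1]$ and depends only on $y$, so $|\langle M-\tilde M,E\rangle|\le\BC(M)$. Given $\alpha$, complete its positive and negative parts to probability distributions $P^\pm(\cdot|x)$ by adding mass at $a=1$. Then $\langle\tilde M,\alpha\otimes\beta\rangle=\langle M,(P^+-P^-)\otimes\beta\rangle$, which has modulus at most $2\BC(M)$. This proves \eqref{dual}.

By \emph{weights} we mean numbers $w_{x,a}\ge0$ with $\sum_aw_{x,a}\le1$ for all $x$. If one of the parties has at most $N$ inputs, then for every array $E$
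\begin{equation}\label{trivial}
|E(a|x,y)|\le w_{x,a}\ \text{ for all }x,y,a\quad\Longrightarrow\quad\|E\|_\pi\le N.
\end{equation}
This holds because the restriction of $E$ to a single $x$, or to a single $y$, lies in the unit ball.

The classical models of Appendix B reproduce sines of rescaled quantum correlations. With few inputs, the sine can be removed at a small cost. The next lemma does this by a finite-order variant of Krivine's use of the sine and arcsine \cite{Krivine}.

\begin{lemma}\label{lem:sine}
Let $n\ge3$, $\nu\ge1$ and $m=\lceil3\nu\rceil$, and suppose that one of the parties has at most $n^\nu$ inputs. Let $w$ be weights and let $|\theta_{x,y}^a|\le n^{-1/5}$. If $\|(w_{x,a}\sin(t\theta_{x,y}^a))\|_\pi\le C_0e^{t^2}$ for $0\le t\le\sqrt m$, then
\[
\|(w_{x,a}\theta_{x,y}^a)\|_\pi\le(6C_0+1)\sqrt m.
\]
\end{lemma}

To prove it, put $b_k=4^{-k}\binom{2k}k$ and truncate the series for $\arcsin(\sin\vartheta)$:
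\[
\phi(\vartheta)=\sum_{k<m}\frac{b_k}{2k+1}\sin^{2k+1}\vartheta=\sum_{\substack{0<j<2m\\ j\text{ odd}}}c_j\sin(j\vartheta).
\]
The Taylor coefficients of $\arcsin$ are nonnegative and sum to $\pi/2$. Hence $|\phi(\vartheta)-\vartheta|\le\frac\pi2|\vartheta|^{2m+1}$ for $|\vartheta|\le1$. Since $(2k+2)b_{k+1}=(2k+1)b_k$, the second derivative telescopes:
\[
\phi''(\vartheta)=-2mb_m\sin^{2m-1}\vartheta=-2mb_m4^{1-m}\sum_{i=0}^{m-1}(-1)^i\binom{2m-1}{m+i}\sin\big((2i+1)\vartheta\big).
\]
We use $b_m^2\le1/(\pi m)$ and $\frac{1-t}{1+t}\le e^{-2t}$ for $0\le t\le1$. For $j=2i+1$ they give
\[
|c_j|=\frac{4mb_m^2}{j^2}\prod_{l=1}^i\frac{m-l}{m+l}\le\frac4{\pi j^2}\,e^{-(j^2-1)/(4m)}.
\]
With $\tau=1/(2\sqrt m)$, it follows that $\sum_j|c_j|e^{(j\tau)^2}\le\frac\pi2e^{1/4}<3$. As $j\tau\le\sqrt m$, the hypothesis gives $\|w\,\phi(\tau\theta)\|_\pi\le3C_0$. By \eqref{trivial},
\[
\|w\,(\phi(\tau\theta)-\tau\theta)\|_\pi\le n^\nu\,\frac\pi2\,(\tau n^{-1/5})^{2m+1}\le\frac12.
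\]
Adding the two bounds and dividing by $\tau$ proves the lemma.

Appendix B derives the upper bounds, Propositions \ref{prop:out} and \ref{prop:dim}, with the help of this lemma. Taking $\nu=\log N/\log n$ there and combining them with Theorem \ref{thm}, we obtain the result announced in the introduction.

\begin{corollary}
The estimates \eqref{main} hold for all $n\ge3$ and $(n\log n)^2\le N\le\infty$. Moreover, a violation $\Omega(\sqrt n)$ with $n$ outputs, or $\Omega(\sqrt{n/\log n})$ in local dimension $n$, requires $\exp(\Omega(\log^2n))$ inputs for each of the two parties. In both cases $\lceil\exp(\log^2n)\rceil$ inputs suffice.
\end{corollary}

\section{Conclusions}

We have found the order of the largest Bell violation with one dichotomic party, both in the number of outputs and in the local dimension. The two orders differ by a factor $\sqrt{\log n}$. In each case, restricting to polynomially many inputs costs a further factor $\sqrt{\log n}$. Already with $(n\log n)^2$ inputs, $n$ outputs and dimension $n$, the violation exceeds that of \cite{PY} by a factor of order $\log n$.

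Some questions remain. Our inequalities are random and our strategies use POVMs, whereas the example of \cite{PY} is explicit and uses projective measurements. We have not determined the optimal violation for fewer than $(n\log n)^2$ inputs. Finally, our violation of order $\sqrt n$ with $n$ outputs uses dimension $O(n^4)$, while Proposition \ref{prop:dim} only forces dimension $\Omega(n\log n)$.

\section*{Appendix A: Gaussian estimates}

We recall some standard facts from \cite{Janson}. The Hermite tensors are the symmetric tensors defined by
\begin{equation}\label{generating}
e^{\langle\xi,z\rangle-|\xi|^2/2}=\sum_{k\ge0}\frac1{k!}\langle\xi^{\otimes k},H_k(z)\rangle.
\end{equation}
The left side is the density of $z+\xi$ with respect to the law of a standard Gaussian vector $z$. Let $\Pi_k$ be the orthogonal projection onto the span of the entries of $H_k$. For a tensor $A$, a function $f\in L_2$ and a polynomial $p$,
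\begin{equation}\label{hermite}
\|\langle A,H_k\rangle\|_2^2\le k!\,|A|^2,\qquad
|\Ex[fH_k]|^2=k!\,\|\Pi_kf\|_2^2,\qquad
\Ex[pH_k]=\Ex\nabla^kp.
\end{equation}
Also $\Ex|\nabla^kf|^2=k!\sum_j\binom jk\|\Pi_jf\|_2^2$ whenever the right side is finite. We use Nelson's hypercontractive inequality in the forms
\begin{equation}\label{hyper}
\sum_j\tau^j\|\Pi_jf\|_2^2\le\|f\|_{1+\tau}^2\quad(0<\tau\le1),\qquad
\|p\|_s\le(s-1)^{(\deg p)/2}\|p\|_2\quad(s\ge2).
\end{equation}
A $d_1\times d_2$ standard Gaussian matrix $Z$ satisfies \cite{DS}, for $t\ge0$,
\begin{equation}\label{matrix}
\Ex\|Z\|\le\sqrt{d_1}+\sqrt{d_2},\qquad\Pb\big(\|Z\|>\sqrt{d_1}+\sqrt{d_2}+t\big)\le e^{-t^2/2}.
\end{equation}

We also need a standard sampling estimate. Let $(\varphi_{x,a})_{a\le K}$, for $x\le N$, be independent and identically distributed families of random vectors with $\Ex|\varphi_{x,a}|^2\le J$. Put $Y_x(\theta)=\max_a|\langle\theta,\varphi_{x,a}\rangle|$. Then
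\begin{equation}\label{empirical}
\Ex\sup_{|\theta|\le1}\frac1N\sum_x\big(Y_x(\theta)-\Ex Y_x(\theta)\big)\le\sqrt{\frac{2\pi KJ}N}.
\end{equation}
Indeed, by symmetrization the left side is at most $\sqrt{2\pi}N^{-1}\Ex\sup_\theta\sum_x\gamma_xY_x(\theta)$, with independent standard Gaussians $\gamma_x$. Conditionally on the $\varphi_{x,a}$, the increments of this process are dominated in $L_2$ by those of $\sum_{x,a}\gamma_{x,a}\langle\theta,\varphi_{x,a}\rangle$. By the Sudakov--Fernique inequality \cite{Vershynin}, its expected supremum is therefore at most $\Ex|\sum_{x,a}\gamma_{x,a}\varphi_{x,a}|\le\sqrt{NKJ}$.

We now prove Lemma \ref{lem:smooth}. An admissible $g$ satisfies $\|g\|_{1+\tau}\le e^{q\tau}$. Let $\sigma=\sqrt{1-\rho^2}$ and $g_z(z')=g(\rho z+\sigma z')$. By Mehler's formula,
\[
U(z):=\sum_j\rho^j\Pi_jg(z)=\Ex_{z'}g_z(z').
\]
Thus $\Ex|U|\le1$. By \eqref{generating}, $\nabla^kU(z)=(\rho/\sigma)^k\Ex_{z'}[g_zH_k]$. For $1\le k\le2m$, apply \eqref{hermite} and \eqref{hyper} to $g_z$ with $\tau=k/(2q)$. Since $\Ex_z\|g_z\|_{1+\tau}\le\|g\|_{1+\tau}$, we get
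\[
\Ex|\nabla^kU|\le\Big(\frac\rho\sigma\Big)^k\sqrt{k!}\,\tau^{-k/2}e^{q\tau}\le\Big(\frac{2eq\rho^2}{\sigma^2}\Big)^{k/2}\le m^{k/2}.
\]
For the terms of degree above $l$, we use $\binom jk\le2^j$ and \eqref{hyper} with $\tau=m/q$. For $0\le k\le2m$ this gives
\[
\Ex|\nabla^k(U-g^{[l]})|^2\le k!\sum_{j>m}8^{-j}\Big(\frac mq\Big)^j\|\Pi_jg\|_2^2\le k!\,8^{-m}e^{2m}\le(2m)^k.
\]
The lemma follows from the triangle inequality.

\section*{Appendix B: Matching upper bounds for asymmetric Bell inequalities}

By \eqref{dual}, it is enough to bound $\|E\|_\pi$ for quantum correlations $E$. Logarithmic savings from classical models in which Alice favors outputs aligned with a shared random vector go back to \cite{APBTA,P2014}, which treat the maximally entangled state. Here the state and the POVMs are arbitrary.

Grothendieck's inequality \cite{Pisier} states that every finite matrix of inner products of real unit vectors is $K_G$ times a convex combination of products of signs, where $K_G<2$. After normalizing the vectors, it gives
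\begin{equation}\label{GT}
\big\|(\langle\zeta_{x,a},\zeta'_y\rangle)\big\|_\pi\le2\max_x\sum_a|\zeta_{x,a}|\ \max_y|\zeta'_y|
\end{equation}
in any real Hilbert space. From now on we put
\[
s^2=\frac{\log n}{14},\qquad L=e^{6s^2}=n^{3/7}.
\]
Note that $s^2\le n^{1/10}$ and $e^{s^2}n^{-1/2}=1/L$.

\begin{lemma}\label{lem:tilt}
Let $w$ be weights. Let $\ell_{x,a}\ge0$ be random variables with $\Ex\ell_{x,a}=1$, $\Ex\ell_{x,a}^4\le L$ and $\operatorname{Var}(\sum_aw_{x,a}\ell_{x,a})\le1/L$ for all $x,a$. Then, for all real $f_y\in L_2$ and $b>0$,
\[
\big\|(w_{x,a}\Ex[\ell_{x,a}f_y])\big\|_\pi\le4b+2L^{1/4}\max_y\|f_y1_{|f_y|>b}\|_2.
\]
\end{lemma}

Indeed, by \eqref{GT} the part $f_y1_{|f_y|>b}$ contributes at most the last term, so we may assume that $|f_y|\le b$. Let $G_x$ be the event $\sum_aw_{x,a}\ell_{x,a}\le2$. The array $w_{x,a}\Ex[\ell_{x,a}1_{G_x}f_y]$ has norm at most $2b$, by the definition of the norm. Chebyshev's inequality gives $\Pb(G_x^c)\le1/L$, so $\|\ell_{x,a}1_{G_x^c}\|_2\le1$ by H\"older's inequality. By \eqref{GT}, the remaining array also has norm at most $2b$.

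\subsection{Bounds for a given number of outputs}

\begin{proposition}\label{prop:out}
Let $n\ge3$ and let $M$ have at most $n$ outputs for Alice. Then $LV(M)\le C\sqrt n$. If one of the parties has at most $n^\nu$ inputs, where $\nu\ge1$, then $LV(M)\le C\sqrt{\nu n/\log n}$.
\end{proposition}

The first bound is due to \cite{PY}, and we recover it on the way. By purification and Naimark's theorem, we may assume that the state is a vector $\psi$ and that Alice's measurements are projective. Regard the Hilbert space as a real one, and put $\zeta_{x,a}=(E_x^a\otimes\un)\psi$ and $\zeta'_y=(\un\otimes B_y)\psi$. Then $E(a|x,y)=\langle\zeta_{x,a},\zeta'_y\rangle$ and $|\zeta'_y|\le1$. For fixed $x$ the $\zeta_{x,a}$ are orthogonal, and the numbers $p_{x,a}=|\zeta_{x,a}|^2$ sum to one. Thus \eqref{GT} gives $\|E\|_\pi\le2\sqrt n$.

For each $x$, at most $\sqrt n$ outputs have $p_{x,a}>n^{-1/2}$. By \eqref{GT}, these outputs contribute at most $2n^{1/4}$ to the norm. We discard them, together with those for which $p_{x,a}=0$. For the others, put
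\[
e_{x,a}=\frac{\zeta_{x,a}}{\sqrt{p_{x,a}}},\qquad w_{x,a}=\sqrt{\frac{p_{x,a}}n},\qquad\theta_{x,y}^a=s\langle e_{x,a},\zeta'_y\rangle.
\]
The $w_{x,a}$ are weights, and $E(a|x,y)=(\sqrt n/s)\,w_{x,a}\theta_{x,y}^a$. Since $|E(a|x,y)|\le p_{x,a}$, we have $|\theta_{x,y}^a|\le sn^{-1/4}\le n^{-1/5}$.

Let $\lambda$ be a standard Gaussian vector in the span of all these vectors, and define
\[
\ell_{x,a}=e^{s\langle e_{x,a},\lambda\rangle-s^2/2},\qquad f_y=e^{t^2|\zeta'_y|^2/2}\sin(t\langle\zeta'_y,\lambda\rangle).
\]
Then $\Ex\ell_{x,a}=1$ and $\Ex\ell_{x,a}^4=L$. For fixed $x$ the $\ell_{x,a}$ are independent, so the variance in Lemma \ref{lem:tilt} is at most $e^{s^2}/n\le1/L$. Multiplying by $\ell_{x,a}$ shifts $\lambda$ by $se_{x,a}$, and hence $\Ex[\ell_{x,a}f_y]=\sin(t\theta_{x,y}^a)$. Lemma \ref{lem:tilt} with $b=e^{t^2}$ now verifies the hypothesis of Lemma \ref{lem:sine} with $C_0=4$. We conclude that
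\[
\|E\|_\pi\le2n^{1/4}+\frac{C\sqrt{\nu n}}s\le C\sqrt{\frac{\nu n}{\log n}}.
\]

\subsection{Bounds for a given Hilbert space dimension}

\begin{proposition}\label{prop:dim}
Let $n\ge3$ and let $E$ be a quantum correlation in which Bob's dimension is at most $n$. Then, for every $M$,
\[
|\langle M,E\rangle|\le C\sqrt{\frac n{\log n}}\,\BC(M).
\]
If one of the parties has at most $n^\nu$ inputs, where $\nu\ge1$, then $|\langle M,E\rangle|\le C\frac{\sqrt{\nu n}}{\log n}\BC(M)$.
\end{proposition}

Write $E(a|x,y)=\tr(\varrho_{x,a}B_y)$, where the $\varrho_{x,a}$ are positive operators on $\mathbb C^n$ and $\sum_a\varrho_{x,a}=\varrho_B$ is Bob's reduced state. For the Hilbert--Schmidt norm we have $\sum_a|\varrho_{x,a}|\le1$. So \eqref{GT} gives $\|E\|_\pi\le2\sqrt n$, and we may assume that $n$ is large.

Let $P$ be the spectral projection of $\varrho_B$ onto $[0,n^{-1/2}]$. Then $\un-P$ has rank at most $\sqrt n$, so $|B_y-PB_yP|\le2n^{1/4}$. By \eqref{GT}, replacing $\varrho_{x,a}$ by $P\varrho_{x,a}P$ changes the norm by at most $4n^{1/4}$, which is negligible for both assertions. Merging outputs does not increase the norm, so we may split each $P\varrho_{x,a}P$ into terms of rank one. It remains to bound an array
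\[
E'(a|x,y)=w_{x,a}\langle e_{x,a},B_ye_{x,a}\rangle,
\]
where $w$ are weights and the $e_{x,a}$ are unit vectors. We identify $\mathbb C^n$ with $\R^{2n}$, so that $B_y$ becomes a real symmetric contraction. For every $x$,
\[
\sum_{a,a'}w_{x,a}w_{x,a'}\langle e_{x,a},e_{x,a'}\rangle^2\le\tr\big[(P\varrho_B)^2\big]\le n^{-1/2}.
\]

Let $\lambda$ be a standard Gaussian vector in $\R^{2n}$, and put $\ell_{x,a}=e^{-s^2/2}\cosh(s\langle e_{x,a},\lambda\rangle)$. This is the density of a shift by $\pm se_{x,a}$ with a uniform sign. It has mean one, and $\Ex\ell_{x,a}^4\le L$ by convexity. Moreover,
\[
\Ex[\ell_{x,a}\ell_{x,a'}]-1=\cosh(s^2\langle e_{x,a},e_{x,a'}\rangle)-1\le e^{s^2}\langle e_{x,a},e_{x,a'}\rangle^2.
\]
The variance in Lemma \ref{lem:tilt} is thus at most $e^{s^2}n^{-1/2}=1/L$, and the lemma applies.

For the first assertion, take $f_y=(\langle\lambda,B_y\lambda\rangle-\Ex\langle\lambda,B_y\lambda\rangle)/\sqrt n$. Then $w_{x,a}\Ex[\ell_{x,a}f_y]=s^2E'(a|x,y)/\sqrt n$. A standard Gaussian $\gamma$ satisfies $\Ex e^{t(\gamma^2-1)}\le e^{2t^2}$ for $|t|\le1/4$. Diagonalizing $B_y$, we get $\Ex e^{tf_y}\le e^{4t^2}$ for $|t|\le\sqrt n/4$. For $b=4\sqrt{\log n}$ this gives $\Pb(|f_y|>b)\le2/n$. Also $\|f_y\|_4\le3\|f_y\|_2\le6$, so
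\[
L^{1/4}\|f_y1_{|f_y|>b}\|_2\le6(2L/n)^{1/4}\le C.
\]
Lemma \ref{lem:tilt} yields $\|E'\|_\pi\le Cb\sqrt n/s^2\le C\sqrt{n/\log n}$.

For the second assertion we may now assume that $\nu\le\log n$. Then $m=\lceil3\nu\rceil\le n/2$. Put
\[
\theta_{x,y}^a=\frac{s^2\langle e_{x,a},B_ye_{x,a}\rangle}{4\sqrt n},
\]
so that $|\theta_{x,y}^a|\le n^{-1/5}$, and fix $0\le t\le\sqrt m$. Let $\alpha_l$ be the eigenvalues of $tB_y/(2\sqrt n)$, and let $\lambda_l$ be the coordinates of $\lambda$ in a corresponding eigenbasis. Define
\[
f_y(\lambda)=\operatorname{Im}\prod_{l=1}^{2n}(1+i\alpha_l)^{-1/2}\exp\Big(\frac{i\alpha_l\lambda_l^2}{2(1+i\alpha_l)}\Big).
\]
For real $\mu$ and $\operatorname{Re}\beta<1$ one has $\Ex e^{\beta(\gamma+\mu)^2/2}=(1-\beta)^{-1/2}e^{\beta\mu^2/(2(1-\beta))}$. Taking $\beta=i\alpha_l/(1+i\alpha_l)$ in each coordinate, we find for every $\mu\in\R^{2n}$ that
\[
\Ex f_y(\lambda+\mu)=\sin\frac{t\langle\mu,B_y\mu\rangle}{4\sqrt n}.
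\]
Hence $\Ex[\ell_{x,a}f_y]=\sin(t\theta_{x,y}^a)$.

Furthermore $|f_y(\lambda)|\le\exp(t^2|\lambda|^2/(8n))$. With $b=e^{t^2}$, the event $|f_y|>b$ therefore forces $|\lambda|^2>8n$. On this event $f_y^2\le e^{|\lambda|^2/8}\le e^{|\lambda|^2/4-n}$, and so
\[
\|f_y1_{|f_y|>b}\|_2^2\le e^{-n}\,\Ex e^{|\lambda|^2/4}=(2/e)^n.
\]
Lemma \ref{lem:tilt} gives $\|w\sin(t\theta)\|_\pi\le Ce^{t^2}$. By Lemma \ref{lem:sine},
\[
\|E'\|_\pi=\frac{4\sqrt n}{s^2}\,\|w\theta\|_\pi\le C\frac{\sqrt{\nu n}}{\log n},
\]
which finishes the proof.

\end{document}
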